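\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the CLT for a spatial epidemic]{A short proof of the central limit theorem for a spatial stochastic epidemic model with mean field interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

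\begin{document}

\begin{abstract}
We consider an SIR epidemic among $N$ individuals who diffuse in $\R^d$, and whose drift and infection rate both depend on the empirical measure of the population. By a theorem of Hauray, Pardoux and Vuong, the fluctuations of this measure converge, in a weighted Sobolev space of negative order, to the solution of a linear stochastic PDE. We give a short proof of this theorem under weaker assumptions. One deterministic energy inequality shows that, up to an error vanishing at an explicit rate, the fluctuation process is the image of its own martingale part under a fixed continuous linear map. The theorem then follows from the central limit theorem for martingales in $\R^n$. We use no prior law of large numbers, no coupling, no semigroup and no tightness criterion.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a stochastic SIR epidemic in a moving population. Each of $N$ individuals has a position in $\R^d$ and is susceptible ($0$), infected ($1$) or recovered ($2$), so that it is described by a point $y=(x,e)$ of $\X=\R^d\times\{0,1,2\}$. An infected individual at $x'$ infects a susceptible one at $x$ at rate $K(x,x')/N$, and recovers at rate $\gamma>0$. Meanwhile everybody diffuses, with coefficient $\sigma(y)$ and with a drift obtained by averaging a kernel $V(y,y')$ over the population.

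\smallskip
Put $\kappa(y,y')=K(x,x')\1_{\{e=0,\,e'=1\}}$ and, for a measure $\nu$ on $\X$,
\[
V_\nu(y)=\la\nu,V(y,\cdot)\ra,\qquad
\kappa_\nu(y)=\la\nu,\kappa(y,\cdot)\ra,\qquad
\lambda_\nu(y)=\kappa_\nu(y)+\gamma\1_{\{e=1\}}.
\]
The individuals $Y^{i,N}=(X^{i,N},E^{i,N})$ and their empirical measure $\mu^N_t=\frac1N\sum_i\delta_{Y^{i,N}_t}$ obey
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
dX^{i,N}_t&=V_{\mu^N_t}(Y^{i,N}_t)\,dt+\sigma(Y^{i,N}_t)\,dB^i_t,\\
E^{i,N}_t&=E^{i,N}_0+\int_{[0,t]\times\R_+}\1_{\{\theta\le\lambda_{\mu^N_{s-}}(Y^{i,N}_{s-})\}}\,\Q^i(ds,d\theta).
\end{aligned}
\right.
\end{equation}
Here the $B^i$ are Brownian motions, the $\Q^i$ are Poisson random measures with Lebesgue intensity, the $Y^{i,N}_0$ have a common law $\mu_0$, and all these objects are independent. The associated McKean--Vlasov process $Y=(X,E)$ solves
\begin{equation}\label{eq:MKV}
\left\{
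\begin{aligned}
dX_t&=V_{\mu_t}(Y_t)\,dt+\sigma(Y_t)\,dB_t,\qquad \mu_t=\mathcal L(Y_t),\\
E_t&=E_0+\int_{[0,t]\times\R_+}\1_{\{\theta\le\lambda_{\mu_s}(Y_{s-})\}}\,\Q(ds,d\theta).
\end{aligned}
\right.
\end{equation}
The model comes from \cite{HPV-LLN}, where well-posedness and the convergence $\mu^N\to\mu$ are established for bounded Lipschitz coefficients. From that paper we take only the existence of the processes. Our subject is the fluctuation process
\[
\eta^N_t=\sqrt N\,(\mu^N_t-\mu_t),\qquad t\in[0,T].
\]
The main theorem of Hauray, Pardoux and Vuong \cite[Theorem~2.3]{HPV} states that $\eta^N$ converges in law in the Skorokhod space $\D([0,T],H^{-(2+2D),D})$, where $D=\lceil d/2\rceil$, to the solution of a linear SPDE with Gaussian noise. Related epidemics without interaction in the drift are treated in \cite{BEP,Em}.

\smallskip
The proof in \cite{HPV}, the only one known to us, follows the Hilbertian scheme of Fernandez and M\'el\'eard \cite{FM}. One proves tightness, identifies the limit points, and shows that the limit equation has only one solution. Recent central limit theorems for other particle systems \cite{SY,Hu} go through the same three steps. The uniform bound behind tightness comes from a coupling in \cite{FM}, and from entropy estimates and functional inequalities in \cite{SY}. In \cite{HPV} it comes from smoothing estimates for diffusion semigroups in weighted spaces, a maximal inequality for stochastic convolutions and a singular Gronwall lemma. Compact embeddings, the criteria of Aldous and Rebolledo, and the law of large numbers are then needed to conclude.

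\smallskip
We replace these three steps by one estimate. It\^o's formula gives
\[
\eta^N_t=Z^N_t+\int_0^t(L^N_s)^*\eta^N_s\,ds,
\]
where $Z^N$ is a martingale started at $\eta^N_0$. The operator $L^N_s$ is random, but its random coefficients are averages of smooth kernels against a probability measure, so they have deterministic bounds. For each realization we may therefore read this identity as a linear parabolic equation with input $Z^N$, and apply the energy inequality. A first application bounds $\eta^N$ by $Z^N$. This yields the law of large numbers, hence the convergence of $L^N$ to a deterministic operator $L$. A second application shows that $\eta^N$ is close to $\Phi(Z^N)$, where $\Phi$ is the solution map of the equation with $L$ in place of $L^N$. The same inequality says that $\Phi$ is continuous. Only the convergence of $Z^N$ remains, and it reduces to finite dimension by truncating a series.

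\smallskip
The ingredients are not new. Deducing a diffusion limit from a martingale limit by a continuous map is standard for population processes and queues \cite[Chapter~11]{EK}, \cite{PTW}, and was done for distribution-valued queueing processes in \cite{DM,RT}. For mean field systems with additive noise there is a different pathwise method, due to Tanaka \cite{Ta,CDFM}, which acts on the trajectories of the particles. Energy inequalities in negative Sobolev norms are the usual tool for the uniqueness step \cite{KX,SY}, and Lions' theorem serves in \cite{Hu} to construct a backward evolution family. The linearization and the bound on the martingale by Parseval's identity are as in \cite{FM,HPV}. Our contribution is to observe that the inequality of the uniqueness step, applied path by path at finite $N$, makes the other steps unnecessary. Besides basic stochastic calculus and the Sobolev embedding, we quote two textbook results, both stated below: Lions' theorem on abstract linear evolution equations, and the martingale central limit theorem in $\R^n$.

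\smallskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:main} introduces the spaces and states the results. Section~\ref{sec:estimates} proves the energy inequality and compares $\eta^N$ with $\Phi(Z^N)$. Section~\ref{sec:limit} passes to the limit.

\section{Preliminaries and main result}\label{sec:main}

We fix $T>0$, an integer $m>d/2+2$ and a real number $\alpha>d/2$. The choice
\[
m=2+2D,\qquad \alpha=2D
\]
is admissible and gives the theorem of \cite{HPV}. The constants $c,C>0$ are deterministic and do not depend on $N$ or $t$.

\subsection{Preliminaries on weighted Sobolev spaces}

A function or distribution $u$ on $\X$ is a triple $(u^0,u^1,u^2)$ of such objects on $\R^d$. Derivatives act on $x$, and integrals include the sum over $e$. We write $C^j_b$ for the functions with bounded continuous derivatives of orders $0,\dots,j$. For $j\in\mathbb Z$, let $W^j$ be the usual Sobolev space, with norm $|f|_j=\|(1-\Delta)^{j/2}f\|_{L^2}$.

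Let $\rho(x)=(1+|x|^2)^{\alpha/2}$. For $j\ge1$, the space $H^{j,\alpha}$ is the completion of $C_c^\infty$ for the norm $\big(\sum_{|\beta|\le j}\int|\partial^\beta\phi|^2\rho^{-2}\big)^{1/2}$, and $H^{-j,\alpha}$ is its dual. We abbreviate $H^{\pm j,\alpha}$ to $H^{\pm j}$. Since $|\partial^\beta(\rho^{\pm1})|\le C_\beta\,\rho^{\pm1}$, Leibniz' rule gives $H^j=\rho W^j$ and $H^{-j}=\rho^{-1}W^{-j}$. We use the equivalent Hilbert norms
\[
\|\phi\|_j=|\phi/\rho|_j,\qquad \|u\|_{-j}=|\rho u|_{-j},
\]
which are dual to each other. The space $C_c^\infty$ is dense in all these spaces.

Two facts will be used. First, by the integrability of $\rho^{-2}$ and Leibniz' rule,
\begin{equation}\label{eq:mult}
\|g\|_j\le C\|g\|_{C^j_b},\qquad \|g\phi\|_j\le C\|g\|_{C^j_b}\|\phi\|_j .
\end{equation}
Second, since $m-1>d/2+1$, the space $W^{m-1}$ embeds in the space of $C^1_b$ functions with H\"older continuous gradient. Hence
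\begin{equation}\label{eq:sob}
|\phi(y)|+|\nabla\phi(y)|\le C\rho(x)\|\phi\|_{m-1},
\end{equation}
and the maps $y\mapsto\delta_y$ and $y\mapsto\partial_{x_l}\delta_y$ are continuous from $\X$ to $H^{1-m}$.

\subsection{Main results}

Let $a=\sigma\sigma^T$. Put $J\phi(x,e)=\phi(x,e+1)-\phi(x,e)$ for $e=0,1$, and $J\phi(x,2)=0$. For a probability measure $\nu$ on $\X$, define
\begin{gather*}
G\phi=\tfrac12\tr[a\nabla^2\phi],\qquad
P_\nu\phi=V_\nu\cdot\nabla\phi+\lambda_\nu J\phi,\\
R_t\phi(y')=\int_\X\big(V(y,y')\cdot\nabla\phi(y)+\kappa(y,y')J\phi(y)\big)\,\mu_t(dy),\\
\Gamma_\nu(\phi,\psi)=a\nabla\phi\cdot\nabla\psi+\lambda_\nu\,J\phi\,J\psi .
\end{gather*}
Thus $G+P_\nu$ is the generator of one individual in the environment $\nu$. We set
\[
L_{t,\nu}=G+P_\nu+R_t,\qquad L^N_t=L_{t,\mu^N_t},\qquad L_t=L_{t,\mu_t}.
\]
Let $\phi\in C_c^\infty$. By Fubini's theorem,
\[
\sqrt N\big(\la\mu^N_t,P_{\mu^N_t}\phi\ra-\la\mu_t,P_{\mu_t}\phi\ra\big)
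=\la\eta^N_t,P_{\mu^N_t}\phi+R_t\phi\ra .
\]
It\^o's formula for \eqref{eq:system} and \eqref{eq:MKV} therefore gives
\begin{equation}\label{eq:ito}
\la\eta^N_t,\phi\ra=Z^N_t(\phi)+\int_0^t\la\eta^N_s,L^N_s\phi\ra\,ds,
\end{equation}
where
\begin{align*}
Z^N_t(\phi)=\la\eta^N_0,\phi\ra
&+\frac1{\sqrt N}\sum_{i=1}^N\int_0^t\nabla\phi(Y^{i,N}_s)\cdot\sigma(Y^{i,N}_s)\,dB^i_s\\
&+\frac1{\sqrt N}\sum_{i=1}^N\int_0^tJ\phi(Y^{i,N}_{s-})\big(dE^{i,N}_s-\lambda_{\mu^N_s}(Y^{i,N}_s)\,ds\big).
\end{align*}
This is a square integrable martingale. No two individuals jump at the same time, so its jumps are at most $2\|\phi\|_\infty/\sqrt N$, and the predictable bracket of $Z^N(\phi)$ and $Z^N(\psi)$ is
\begin{equation}\label{eq:bracket}
\int_0^t\la\mu^N_s,\Gamma_{\mu^N_s}(\phi,\psi)\ra\,ds .
\end{equation}

\medskip
\noindent\textbf{Assumptions.} The following hold throughout.

\smallskip
$(\mathcal H_1)$ $\la\mu_0,|x|^{2\alpha}\ra<\infty$.

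\smallskip
$(\mathcal H_2)$ $V,K\in C^m_b$, $\sigma\in C^{m+1}_b$, and $a\ge a_0\,\mathrm{Id}$ for a constant $a_0>0$.

\medskip
The assumptions $\mathcal A_1$--$\mathcal A_3$ of \cite{HPV} are a moment of order $4D$, $V,K\in C^{2+2D}_b$, $\sigma\in C^{4D+5}_b$ and uniform ellipticity. They imply $(\mathcal H_1)$ and $(\mathcal H_2)$ with $m=2+2D$ and $\alpha=2D$.

\smallskip
Evolution equations below are required to hold for every $t\in[0,T]$, in the sense of distributions. Our first statement is deterministic.

\begin{proposition}\label{prop:Phi}
For every $z\in\D([0,T],H^{1-m})$, the equation
\[
u_t=z_t+\int_0^tL_s^*u_s\,ds
\]
has exactly one solution $u=\Phi(z)$ in $L^2(0,T;H^{-m})$. The map $\Phi$ is linear and continuous from $\D([0,T],H^{1-m})$ to $\D([0,T],H^{-m})$, and it sends continuous paths to continuous paths.
\end{proposition}

The second says that $\Phi$ nearly recovers the fluctuations from their martingale part.

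\begin{proposition}\label{prop:approx}
The martingales $Z^N(\phi)$ define a process $Z^N$ with paths in $\D([0,T],H^{1-m})$, and
\[
\E\Big[\sup_{t\le T}\big\|\eta^N_t-\Phi(Z^N)_t\big\|_{-m}\Big]\le C\,N^{-1/(2m)} .
\]
\end{proposition}

For $u\in H^{-m}$, the functions $V_u$, $\kappa_u$ and $K_u(x)=\la u^1,K(x,\cdot)\ra$ are well defined, and by \eqref{eq:mult}
\begin{equation}\label{eq:Vu}
\|V_u\|_\infty+\|\kappa_u\|_\infty\le C\|u\|_{-m}.
\end{equation}

\begin{theorem}\label{thm:main}
The sequence $(\eta^N)$ converges in law in $\D([0,T],H^{-m,\alpha})$ to a continuous Gaussian process $\eta$ which solves
\begin{equation}\label{eq:SPDE}
\begin{aligned}
\eta_t={}&\eta_0+\int_0^t\Big(\tfrac12\sum_{k,l}\partial_{x_k}\partial_{x_l}(a_{kl}\eta_s)-\divv(\eta_sV_{\mu_s})-\divv(\mu_sV_{\eta_s})\Big)ds\\
&+\int_0^t(\1_{e=1}-\1_{e=0})\big(K_{\mu_s}\eta^0_s+K_{\eta_s}\mu^0_s\big)\,ds\\
&+\int_0^t\gamma(\1_{e=2}-\1_{e=1})\,\eta^1_s\,ds+\W_t .
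\end{aligned}
\end{equation}
Here $\eta_0$ is centered Gaussian with covariance $\Cov_{\mu_0}(\phi,\psi)=\la\mu_0,\phi\psi\ra-\la\mu_0,\phi\ra\la\mu_0,\psi\ra$. The process $\W$ is centered Gaussian, continuous in $H^{1-m}$ and independent of $\eta_0$, and for all $\phi,\psi\in H^{m-1}$,
\begin{equation}\label{eq:cov}
\E[\W_t(\phi)\W_s(\psi)]
=\int_0^{t\wedge s}\big\la\mu_r,\;a\nabla\phi\cdot\nabla\psi+(K_{\mu_r}\1_{e=0}+\gamma\1_{e=1})\,J\phi\,J\psi\big\ra\,dr .
\end{equation}
Given $(\eta_0,\W)$, equation \eqref{eq:SPDE} has no other solution with paths in $L^2(0,T;H^{-m,\alpha})$.

In particular, under the assumptions of \cite{HPV}, $(\eta^N)$ converges in law to $\eta$ in $\D([0,T],H^{-(2+2D),D})$.
\end{theorem}

\begin{remark}
In \cite[Theorem~2.3]{HPV} the jump part of the covariance is printed with the product of the test functions in place of $J\phi\,J\psi$. It has to be read as in \eqref{eq:cov}, since a test function that does not depend on $e$ does not see the jumps. For test functions carried by one compartment, \eqref{eq:cov} gives the brackets found in \cite[Section~4.1]{HPV}.
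\end{remark}

\begin{remark}
If $d$ is odd, one may also take $\alpha=D$, which gives uniqueness in $H^{-(2+2D),D}$ itself. If $d$ is even, nonzero constants do not belong to $H^{2+2D,D}$, so $V_u$ need not be defined for $u$ in the dual space. The theorem places $\eta$ in the smaller space $H^{-(2+2D),2D}$, where every term of \eqref{eq:SPDE} has a meaning.
\end{remark}

\section{Pathwise estimates}\label{sec:estimates}

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:moments}
The variables $\sup_{t\le T}\rho(X^{i,N}_t)^2$, for $1\le i\le N<\infty$, and $\sup_{t\le T}\rho(X_t)^2$ are uniformly integrable. The paths of $\eta^N$ are c\`adl\`ag in $H^{1-m}$.
\end{lemma}

\begin{proof}
As $V$ and $\sigma$ are bounded, the Burkholder--Davis--Gundy inequality bounds $\sup_t|X^{i,N}_t-X^{i,N}_0|$ and $\sup_t|X_t-X_0|$ in every $L^p$, $p<\infty$, uniformly in $i$ and $N$. The first claim follows from $\rho(x+h)^2\le C(\rho(x)^2+|h|^{2\alpha})$ and $(\mathcal H_1)$. Since $y\mapsto\delta_y$ is continuous, $\mu^N_t$ and $\delta_{Y_t}$ are c\`adl\`ag in $H^{1-m}$. So is $\mu_t=\E\,\delta_{Y_t}$, by \eqref{eq:sob} and dominated convergence.
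\end{proof}

In what follows $j\in\{m,m+1\}$. The value $m+1$ serves only to obtain uniqueness in the class $L^2(0,T;H^{-m})$.

\begin{lemma}\label{lem:operators}
Uniformly in $t\le T$ and in the probability measure $\nu$,
\[
\|G\phi\|_{j-1}\le C\|\phi\|_{j+1},\qquad
\|P_\nu\phi\|_{j-1}+\|R_t\phi\|_{j-1}\le C\|\phi\|_j .
\]
In particular the operators $L_{t,\nu}^*:H^{1-j}\to H^{-1-j}$ are uniformly bounded.
\end{lemma}

\begin{proof}
The functions $a$, $V_\nu$ and $\lambda_\nu$ are bounded in $C^m_b$, uniformly in $\nu$, so \eqref{eq:mult} handles $G$ and $P_\nu$. For $R_t$, we differentiate under the integral and use \eqref{eq:mult} and \eqref{eq:sob}:
\[
\|R_t\phi\|_{j-1}\le C\|R_t\phi\|_{C^m_b}\le C\la\mu_t,|\nabla\phi|+|J\phi|\ra\le C\la\mu_t,\rho\ra\|\phi\|_{m-1}.
\]
Finally $\la\mu_t,\rho\ra\le C$ by Lemma~\ref{lem:moments}.
\end{proof}

Choose a sequence in $C_c^\infty$ that is dense in $H^{m+1}$, and orthonormalize it in $H^{m-1}$. This gives an orthonormal basis $(\phi_k)_{k\ge1}\subset C_c^\infty$ of $H^{m-1}$ whose span is dense in $H^{m+1}$. Let $(\phi_k^*)$ be the dual basis of $H^{1-m}$.

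\begin{lemma}\label{lem:tail}
The numbers
\[
\varepsilon_n=\sup_{N\ge1}\sum_{k>n}\E\Big[\sup_{t\le T}Z^N_t(\phi_k)^2\Big],\qquad n\ge0,
\]
are finite and tend to $0$.
\end{lemma}

\begin{proof}
Let $r_n(x)=\sum_{k>n}\sum_e\big(\phi_k^2+|\nabla\phi_k|^2\big)(x,e)$. The initial data are i.i.d., so $\E\la\eta^N_0,\phi_k\ra^2\le\la\mu_0,\phi_k^2\ra$. Doob's inequality and \eqref{eq:bracket} then give
\[
\varepsilon_n\le C\sup_{N,\,i\le N,\,t\le T}\E\big[r_n(X^{i,N}_t)\big].
\]
By Parseval's identity,
\[
r_0(x)=\sum_e\Big(\|\delta_{(x,e)}\|_{1-m}^2+\sum_{l=1}^d\|\partial_{x_l}\delta_{(x,e)}\|_{1-m}^2\Big).
\]
Thus $r_0$ is continuous and $r_0\le C\rho^2$. The functions $r_n$ are therefore continuous and decrease to $0$, locally uniformly by Dini's theorem. For every $b>0$,
\[
\E\big[r_n(X^{i,N}_t)\big]\le\sup_{|x|\le b}r_n(x)+C\,\E\Big[\rho(X^{i,N}_t)^2\,\1_{\{|X^{i,N}_t|>b\}}\Big].
\]
Let $n\to\infty$ and then $b\to\infty$, using Lemma~\ref{lem:moments}.
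\end{proof}

Since $\varepsilon_0<\infty$, the series $Z^N_t=\sum_kZ^N_t(\phi_k)\phi_k^*$ converges almost surely in $H^{1-m}$, uniformly in $t$. Its sum is c\`adl\`ag, and
\begin{equation}\label{eq:zeta}
\zeta_N:=\sup_{t\le T}\|Z^N_t\|_{1-m}\quad\text{satisfies}\quad\E[\zeta_N^2]\le\varepsilon_0 .
\end{equation}
Almost surely, \eqref{eq:ito} holds for all $t$ and all $\phi_k$. By density and Lemmas~\ref{lem:moments} and~\ref{lem:operators}, it becomes the following identity in $H^{-1-m}$:
\begin{equation}\label{eq:etaN}
\eta^N_t=Z^N_t+\int_0^t(L^N_s)^*\eta^N_s\,ds,\qquad t\in[0,T].
\end{equation}

\subsection{Main estimate in dual spaces}

To $u\in H^{1-j}$ we associate $\psi=(1-\Delta)^{-j}(\rho u)\in W^{j+1}$. Then
\[
|\psi|_j=\|u\|_{-j},\qquad|\psi|_{j+1}=\|u\|_{1-j},
\]
and the scalar product of $H^{-j}$ is $(f,u)_{-j}=\la f,\rho\psi\ra$. The map $u\mapsto\rho\psi$ is an isometry from $H^{1-j}$ onto $H^{j+1}$. Hence this formula extends to $f\in H^{-1-j}$, and it identifies $H^{-1-j}$ with the dual of $H^{1-j}$. In these terms, G\aa rding's inequality reads as follows.

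\begin{lemma}\label{lem:garding}
Uniformly in $t\le T$ and in the probability measure $\nu$,
\[
(L_{t,\nu}^*u,u)_{-j}\le-c\|u\|_{1-j}^2+C\|u\|_{-j}^2,\qquad u\in H^{1-j}.
\]
\end{lemma}

\begin{proof}
The left side equals $\la u,L_{t,\nu}(\rho\psi)\ra$. By density we may assume $\psi\in C_c^\infty$. Lemma~\ref{lem:operators} gives
\[
\la u,(P_\nu+R_t)(\rho\psi)\ra\le C\|u\|_{1-j}\|\rho\psi\|_j=C|\psi|_{j+1}|\psi|_j .
\]
Write $(1+|\xi|^2)^j=\sum_{|\beta|\le j}c_\beta\xi^{2\beta}$, with $c_\beta>0$. Since $u=\rho^{-1}(1-\Delta)^j\psi$, integration by parts gives
\[
\la u,G(\rho\psi)\ra=\sum_{|\beta|\le j}c_\beta\int\partial^\beta\psi\;\partial^\beta\big(\rho^{-1}G(\rho\psi)\big).
\]
Now $\rho^{-1}G(\rho\psi)=G\psi+\rho^{-1}a\nabla\rho\cdot\nabla\psi+\rho^{-1}(G\rho)\psi$, and all the coefficients here lie in $C^j_b$. By Leibniz' rule,
\[
\partial^\beta\big(\rho^{-1}G(\rho\psi)\big)=\tfrac12\divv(a\nabla\partial^\beta\psi)+g_\beta,
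\qquad\|g_\beta\|_{L^2}\le C|\psi|_{j+1}.
\]
We integrate by parts once more. As $\sum_\beta c_\beta\|\nabla\partial^\beta\psi\|_{L^2}^2=|\psi|_{j+1}^2-|\psi|_j^2$, ellipticity yields
\[
\la u,L_{t,\nu}(\rho\psi)\ra\le-\tfrac{a_0}2\big(|\psi|_{j+1}^2-|\psi|_j^2\big)+C|\psi|_{j+1}|\psi|_j .
\]
Young's inequality finishes the proof.
\end{proof}

We recall Lions' theorem \cite[Theorem~10.9]{Br}, together with the chain rule that accompanies it \cite[Chapter~III, Lemma~1.2]{Te}.

\smallskip
\noindent\textbf{Lions' theorem.}
\emph{Let $\mathbb V\subset\mathbb H$ be separable Hilbert spaces, with dense and continuous inclusion, and embed $\mathbb H$ in $\mathbb V'$ through its scalar product $(\cdot,\cdot)$. Let $A_t:\mathbb V\to\mathbb V'$ be uniformly bounded linear operators, weakly measurable in $t$, such that $(A_tv,v)\le-c\|v\|_{\mathbb V}^2+C\|v\|_{\mathbb H}^2$. For every $g\in L^2(0,T;\mathbb V')$ there is a unique $v\in L^2(0,T;\mathbb V)$ with $v_t=\int_0^t(A_sv_s+g_s)\,ds$. It is continuous in $\mathbb H$, and $\|v_t\|_{\mathbb H}^2=2\int_0^t(A_sv_s+g_s,v_s)\,ds$.}

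\smallskip
The next estimate is the core of the proof. It asks for no regularity in time of $z$ or $\nu$.

\begin{proposition}\label{prop:energy}
Let $(\nu_t)_{t\le T}$ be a measurable path of probability measures, and let $z$ and $f$ be square integrable paths in $H^{1-j}$ and $H^{-1-j}$ respectively. The equation
\begin{equation}\label{eq:linear}
u_t=z_t+\int_0^t\big(L_{s,\nu_s}^*u_s+f_s\big)\,ds
\end{equation}
has a unique solution in $L^2(0,T;H^{1-j})$. The path $u-z$ is continuous in $H^{-j}$ and, with $C$ independent of $(\nu_t)$,
\begin{equation}\label{eq:energy}
\sup_{t\le T}\|u_t-z_t\|_{-j}^2+\int_0^T\|u_t\|_{1-j}^2\,dt
\le C\int_0^T\big(\|z_t\|_{1-j}^2+\|f_t\|_{-1-j}^2\big)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Take $\mathbb V=H^{1-j}$, $\mathbb H=H^{-j}$ and $A_t=L_{t,\nu_t}^*$. The function $t\mapsto\la A_tu,\phi\ra$ is measurable for $u,\phi\in C_c^\infty$ by Fubini's theorem, and in general by density. Lemmas~\ref{lem:operators} and~\ref{lem:garding} give the other hypotheses of Lions' theorem. For the unknown $v=u-z$, equation \eqref{eq:linear} is the equation of that theorem with $g_t=A_tz_t+f_t$. This proves existence, uniqueness and continuity. The chain rule, Lemma~\ref{lem:garding} and Young's inequality give
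\[
\|v_t\|_{-j}^2+c\int_0^t\|v_s\|_{1-j}^2\,ds
\le C\int_0^t\|v_s\|_{-j}^2\,ds+\frac1c\int_0^t\|g_s\|_{-1-j}^2\,ds .
\]
Since $\|g_s\|_{-1-j}\le C\|z_s\|_{1-j}+\|f_s\|_{-1-j}$, Gronwall's lemma gives \eqref{eq:energy}.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:Phi} and \ref{prop:approx}}

\begin{proof}[Proof of Proposition~\ref{prop:Phi}]
Apply Proposition~\ref{prop:energy} with $\nu=\mu$ and $f=0$. The case $j=m+1$ gives uniqueness in $L^2(0,T;H^{-m})$. The case $j=m$ gives a solution $\Phi(z)\in L^2(0,T;H^{1-m})$, and shows that $z\mapsto\Phi(z)-z$ is a bounded linear map from $L^2(0,T;H^{1-m})$ to $C([0,T],H^{-m})$.

Let $z^n\to z$ in $\D([0,T],H^{1-m})$. The paths $z^n$ are uniformly bounded and converge at almost every time, hence in $L^2(0,T;H^{1-m})$. So $\Phi(z^n)-z^n$ converges uniformly to the continuous path $\Phi(z)-z$. Adding such a sequence to $z^n$ preserves Skorokhod convergence, and $\Phi(z^n)\to\Phi(z)$ in $\D([0,T],H^{-m})$.
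\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
The process $Z^N$ was constructed above. Fix a realization for which \eqref{eq:etaN} holds. By Lemma~\ref{lem:moments}, $\eta^N\in L^2(0,T;H^{1-m})$. So Proposition~\ref{prop:energy} applies with $j=m$, $\nu=\mu^N$, $z=Z^N$ and $f=0$, and gives
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\|\eta^N_t\|_{-m}^2+\int_0^T\|\eta^N_t\|_{1-m}^2\,dt\le C\zeta_N^2 .
\end{equation}
Let $g$ be either $V_{\mu^N_t}-V_{\mu_t}$ or $\lambda_{\mu^N_t}-\lambda_{\mu_t}$. Then $\|g\|_{C^m_b}\le C$, while \eqref{eq:Vu} and \eqref{eq:apriori} give
\begin{equation}\label{eq:coeff}
\|g\|_\infty\le C\zeta_N/\sqrt N .
\end{equation}
Let $g_h$ be the convolution of $g$ with a standard mollifier at scale $h=N^{-1/(2m)}$. Then
\begin{align*}
\|g\|_{C^{m-1}_b}&\le\|g-g_h\|_{C^{m-1}_b}+\|g_h\|_{C^{m-1}_b}\\
&\le Ch\|g\|_{C^m_b}+Ch^{1-m}\|g\|_\infty\le Ch(1+\zeta_N).
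\end{align*}
By \eqref{eq:mult}, the operator $L^N_t-L_t=P_{\mu^N_t}-P_{\mu_t}$ thus has norm at most $Ch(1+\zeta_N)$ from $H^{m+1}$ to $H^{m-1}$.

The difference $\eta^N-\Phi(Z^N)$ lies in $L^2(0,T;H^{1-m})$ and solves \eqref{eq:linear} with $\nu=\mu$, $z=0$ and $f_t=(L^N_t-L_t)^*\eta^N_t$. Hence \eqref{eq:energy} and \eqref{eq:apriori} give
\[
\sup_{t\le T}\big\|\eta^N_t-\Phi(Z^N)_t\big\|_{-m}\le Ch(1+\zeta_N)\zeta_N .
\]
Take expectations and use \eqref{eq:zeta}.
\end{proof}

\section{Characterization of the limit}\label{sec:limit}

\subsection{Convergence of $(Z^N)_{N\ge1}$}

We use the following special case of \cite[Chapter~7, Theorem~1.4]{EK}.

\smallskip
\noindent\textbf{Martingale central limit theorem.}
\emph{Let $M^N$ be c\`adl\`ag square integrable martingales in $\R^n$, indexed by $[t_0,T]$ and null at $t_0$. Let $\Sigma^N$ be c\`adl\`ag processes of symmetric matrices, null at $t_0$ and with nonnegative definite increments, such that $M^N(M^N)^T-\Sigma^N$ is a martingale. Assume that the jumps of $M^N$ and $\Sigma^N$ are bounded by constants tending to $0$, and that $\Sigma^N_t\to\Sigma_t$ in probability for each $t$, with $\Sigma$ deterministic and continuous. Then $M^N$ converges in law in $\D([t_0,T],\R^n)$ to the continuous centered Gaussian process with covariance $\Sigma_{t\wedge s}$.}

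\begin{proposition}\label{prop:noise}
The sequence $(Z^N)$ converges in law in $\D([0,T],H^{1-m})$ to a continuous centered Gaussian process $Z$ such that, for $\phi,\psi\in H^{m-1}$,
\begin{equation}\label{eq:covZ}
\E[Z_t(\phi)Z_s(\psi)]=\Cov_{\mu_0}(\phi,\psi)+\int_0^{t\wedge s}\la\mu_r,\Gamma_{\mu_r}(\phi,\psi)\ra\,dr .
\end{equation}
\end{proposition}

\begin{proof}
To treat the initial condition and the dynamics together, we reveal the initial data one at a time during $[-1,0]$, as in Donsker's theorem. For $\phi\in C_c^\infty$ put
\[
Z^N_t(\phi)=\frac1{\sqrt N}\sum_{1\le i\le N(1+t)}\big(\phi(Y^{i,N}_0)-\la\mu_0,\phi\ra\big),\qquad-1\le t\le0 .
\]
For $t<0$, take the filtration generated by the data revealed so far. Then $Z^N(\phi)$ is a martingale on $[-1,T]$, null at $-1$, with jumps at most $2\|\phi\|_\infty/\sqrt N$. The product $Z^N(\phi)Z^N(\psi)$ is compensated by $N^{-1}\lfloor N(1+t)\rfloor\Cov_{\mu_0}(\phi,\psi)$ for $t\le0$, and by $\Cov_{\mu_0}(\phi,\psi)$ plus \eqref{eq:bracket} for $t\ge0$. This compensator has jumps of order $1/N$. Moreover $\Gamma_{\mu_s}(\phi,\psi)$ is bounded in $H^m$, so \eqref{eq:apriori} and \eqref{eq:coeff} give
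\[
\sup_{s\le T}\big|\la\mu^N_s,\Gamma_{\mu^N_s}(\phi,\psi)\ra-\la\mu_s,\Gamma_{\mu_s}(\phi,\psi)\ra\big|\le C_{\phi,\psi}\,\zeta_N/\sqrt N ,
\]
which tends to $0$ in probability. We apply the martingale central limit theorem and restrict to $[0,T]$. For each $n$, the process $(Z^N(\phi_k))_{k\le n}$ converges in law to a continuous centered Gaussian process $(\xi^k)_{k\le n}$, with covariance given by the right side of \eqref{eq:covZ}.

These laws are consistent in $n$, so all the $\xi^k$ can be defined on one probability space. By Fatou's lemma, $\sum_{k>n}\E[\sup_t(\xi^k_t)^2]\le\varepsilon_n$. Hence $Z=\sum_k\xi^k\phi_k^*$ converges in $C([0,T],H^{1-m})$, almost surely and in $L^2$, and is centered Gaussian. Formula \eqref{eq:covZ} extends from the basis to $H^{m-1}$, since its right side is a continuous bilinear form by \eqref{eq:sob} and Lemma~\ref{lem:moments}.

Let $\Pi_n$ be the orthogonal projection on the span of $\phi_1^*,\dots,\phi_n^*$, and let $F$ be bounded and $1$-Lipschitz on $\D([0,T],H^{1-m})$. The Skorokhod distance is at most the uniform distance, so
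\[
|\E F(Z^N)-\E F(Z)|\le|\E F(\Pi_nZ^N)-\E F(\Pi_nZ)|+2\sqrt{\varepsilon_n}.
\]
Let $N\to\infty$ and then $n\to\infty$, using Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Convergence of $(\eta^N)_{N\ge1}$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:Phi} and~\ref{prop:noise}, $\Phi(Z^N)$ converges in law to $\eta:=\Phi(Z)$ in $\D([0,T],H^{-m})$. By Proposition~\ref{prop:approx}, so does $\eta^N$. The limit is continuous, and it is Gaussian because $\Phi$ is linear and continuous.

We have $\eta_0=Z_0$. Put $\W=Z-Z_0$. By \eqref{eq:covZ}, $\eta_0$ and $\W$ have the stated covariances. They are jointly Gaussian and uncorrelated, hence independent. By the definition of $\Phi$, the process $\eta$ is the only solution in $L^2(0,T;H^{-m})$ of
\[
\eta_t=\eta_0+\int_0^t(G+P_{\mu_s}+R_s)^*\eta_s\,ds+\W_t .
\]
This is equation \eqref{eq:SPDE}, because for $\phi\in C_c^\infty$ and $u\in H^{-m}$,
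\[
\la u,R_s\phi\ra=\la\mu_s,V_u\cdot\nabla\phi+\kappa_uJ\phi\ra .
\]
Indeed this identity holds for $u\in C_c^\infty$ by Fubini's theorem, and both sides are continuous in $u\in H^{-m}$ by Lemma~\ref{lem:operators} and \eqref{eq:Vu}.

Finally, under the assumptions of \cite{HPV}, take $m=2+2D$ and $\alpha=2D$. The inclusion $H^{m,D}\subset H^{m,2D}$ is continuous and dense, so $H^{-m,2D}$ embeds continuously in $H^{-m,D}$. The convergence therefore holds in $\D([0,T],H^{-(2+2D),D})$, the process $\W$ is continuous in $H^{-(2+2D),D}$, and \eqref{eq:cov} holds for all $\phi,\psi\in H^{2+2D,D}$.
\end{proof}

\end{document}
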